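\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dom}{dom}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Short Proofs of the Block Sensitivity Bounds\\ for Minterm-Transitive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Drucker proved that every nonconstant minterm-transitive function of $N$ variables has block sensitivity $\Omega(N^{3/7})$. Improving an example of Sun, he also came within a factor $O(\ln^{1/7}N)$ of this bound. Amano later removed the logarithm.

We give short, self-contained proofs of both bounds in their sharp form. The lower bound follows from one extremal choice and one expectation, with no case analysis, and reads $bs(f)>0.47N^{3/7}$ for every $N$. The upper bound follows by applying the Chinese remainder theorem to an explicit pattern which has all its $0$'s to the left of all its $1$'s.
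\end{abstract}

\section{Introduction}

A Boolean function is \emph{transitively invariant} if the permutations of its variables that preserve it can carry any variable to any other. Graph properties are the standard examples. Such a function cannot favor a few of its variables, so unless it is constant one expects it to be complex. Tur\'an~\cite{Tur} confirmed this for the sensitivity of graph properties, and asked what happens for other transitive groups.

Chakraborty~\cite{Cha} approached the question through the \emph{minterm-transitive} functions, which test whether the input matches some image of a fixed pattern under a transitive group. He showed that their least possible sensitivity is $\Theta(N^{1/3})$. For block sensitivity, Sun~\cite{Sun} proved a lower bound of $\Omega(N^{1/3})$ for all nonconstant transitively invariant functions, and found a minterm-transitive example with $bs(f)=O(N^{3/7}\ln N)$.

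Drucker~\cite{Dru} then showed that $3/7$ is the right exponent for the minterm-transitive class. He proved $bs(f)=\Omega(N^{3/7})$, and used the Janson--Suen inequality to lower Sun's bound to $O(N^{3/7}\ln^{1/7}N)$. Amano~\cite{Ama} closed the gap with an explicit example having $bs(f)=O(N^{3/7})$. Chaubal and G\'al~\cite{CG} treat further classes of transitive functions.

This paper reproves both bounds. For the lower bound (Section~\ref{lower}) we keep Drucker's plan, which is to sample shifts of the pattern, delete some so that no index is covered four times, and turn the rest into disjoint sensitive blocks. He carries out the deletion with separate estimates for the indices covered four times and seven times. He obtains the blocks by a local search toward majority values, followed by a case distinction on how many indices the search fails to correct. We need neither argument. At a $0$-input of least total distance from the shifts, the relevant minimal sensitive blocks are automatically \emph{equal or disjoint}. We then take a sample whose size is set by the block sensitivity itself, and the theorem follows from a single expectation.

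For the upper bound (Section~\ref{upper}) we use Sun's observation that four shifts cannot come from disjoint blocks if, at some index, two of them ask for a $0$ and two ask for a $1$. Sun and Drucker arrange this by choosing the entries of the pattern at random. We instead let each entry be determined by the \emph{sign} of its position, and examine six shifts rather than four. This needs no probability and loses no logarithm. The resulting bound is Amano's. We have not had access to the text of~\cite{Ama}, so we make no claim about how far the two constructions overlap.

\section{Preliminaries}

The bits of an input are indexed by $\bZ_N$.

\subsection{Sensitive blocks}

Let $f:\{0,1\}^N\to\{0,1\}$. Write $x^B$ for the result of flipping the bits of $x$ in $B\subseteq\bZ_N$, and abbreviate $x^{\{i\}}$ to $x^i$. The block $B$ is \emph{sensitive} at $x$ if $f(x^B)\ne f(x)$; in particular, sensitive blocks are nonempty. For $b\in\{0,1\}$, let $bs_b(f)$ be the largest number of pairwise disjoint sensitive blocks at an input $x$ with $f(x)=b$. The \emph{block sensitivity}~\cite{Nis} is $bs(f)=\max(bs_0(f),bs_1(f))$.

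\subsection{Patterns and their shifts}

A \emph{pattern} is a string $p\in\{0,1,*\}^N$, and its \emph{domain} is $\dom(p)=\{i:p_i\ne *\}$. For an input $x$, put
\[
D(x,p)=\{i\in\dom(p):x_i\ne p_i\}.
\]
We say that $x$ \emph{agrees} with $p$ if this set is empty.

Let $\Gamma$ be a group of permutations of $\bZ_N$. The \emph{shifts} of $p$ are the patterns $\sigma(p)$ with $\sigma\in\Gamma$, where $\sigma(p)_i=p_{\sigma^{-1}(i)}$. Define $f^{\Gamma,p}(x)=1$ if and only if $x$ agrees with some shift of $p$. This function is \emph{minterm-transitive} when $\Gamma$ is transitive. It is \emph{minterm-cyclic} when $\Gamma$ is the group $\mathcal T$ of rotations $t_a:i\mapsto i+a$.

Two facts are immediate at an input $x$ with $f^{\Gamma,p}(x)=0$. For every shift $q$, the set $D(x,q)$ is a sensitive block. Conversely, every sensitive block $B$ contains $D(x,q)$ for some shift $q$, namely any shift with which $x^B$ agrees.

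The following lemma combines observations from~\cite{Cha} and~\cite{Sun}.

\begin{lemma}\label{one}
If $f=f^{\Gamma,p}$, then $\frac12|\dom(p)|\le bs_1(f)\le|\dom(p)|$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $p$ has $w\ge\frac12|\dom(p)|$ ones. Replacing its stars by zeros gives a $1$-input with exactly $w$ ones. Each of these ones is a sensitive singleton, since no $1$-input has fewer than $w$ ones. For the second inequality, if $x$ agrees with a shift $q$, then every sensitive block at $x$ meets $\dom(q)$.
\end{proof}

\section{The Lower Bound for Minterm-Transitive Functions}\label{lower}

Our first goal is Drucker's theorem, with an explicit constant.

\begin{theorem}\label{lbound}
Every nonconstant minterm-transitive $f:\{0,1\}^N\to\{0,1\}$ satisfies
\[
bs_0(f)^3\,bs_1(f)^4\ \ge\ \tfrac{3}{512}\,N^3 .
\]
In particular, $bs(f)>0.47N^{3/7}$.
\end{theorem}

The one tool we need is a limit on the number of shifts that can have small overlap.

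\begin{lemma}\label{three}
Let $f=f^{\Gamma,p}$ be nonconstant, and let $q_1,\dots,q_T$ be shifts of $p$, not necessarily distinct. If each index lies in $\dom(q_j)$ for at most three values of $j$, then $T\le 3\,bs_0(f)$.
\end{lemma}

\begin{proof}
Choose $x\in f^{-1}(0)$ to minimize $\sum_j|D(x,q_j)|$. Inside each sensitive block $D(x,q_j)$, choose an inclusion-minimal sensitive block $B_j$.

Suppose that $i\in B_j\cap B_{j'}$ with $j\ne j'$. Flipping $x_i$ removes the disagreements with $q_j$ and $q_{j'}$ at $i$ and creates at most one new disagreement, so it lowers the sum. By the choice of $x$ we have $f(x^i)=1$, and by minimality $B_j=B_{j'}=\{i\}$.

Thus any two of $B_1,\dots,B_T$ are equal or disjoint. No block occurs more than three times in this list, because $\emptyset\ne B_j\subseteq\dom(q_j)$. Hence $x$ has at least $T/3$ disjoint sensitive blocks.
\end{proof}

The rest is the deletion method~\cite{AS}, in the form that is standard for independent sets in hypergraphs.

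\begin{proof}[Proof of Theorem~\ref{lbound}]
Write $f=f^{\Gamma,p}$ with $\Gamma$ transitive, and put $k=|\dom(p)|$ and $d=bs_0(f)\ge1$. Choose $\sigma_1,\dots,\sigma_{4d}\in\Gamma$ independently and uniformly. Let $Q$ count the four-element subsets $J\subseteq\{1,\dots,4d\}$ for which the domains of the shifts $\sigma_j(p)$, $j\in J$, have a common index.

Deleting one member of each such $J$ leaves at least $4d-Q$ shifts, and Lemma~\ref{three} applies to them. So $4d-Q\le3d$, that is, $Q\ge d$ in every outcome.

By transitivity, all indices have the same probability of lying in the domain of a random shift (as in~\cite{RV}). These probabilities sum to $k$, so each is $k/N$. Summing over $J$ and over the common index gives
\begin{equation}\label{main}
d\ \le\ \bE[Q]\ \le\ \binom{4d}{4}\,N\Big(\frac kN\Big)^4\ \le\ \frac{32}{3}\cdot\frac{d^4k^4}{N^3}.
\end{equation}
Since $k\le2\,bs_1(f)$ by Lemma~\ref{one}, we obtain $d^3\,bs_1(f)^4\ge\frac{3}{512}N^3$. Finally, $0.47^7<\frac3{512}$.
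\end{proof}

\section{A Matching Upper-Bound Example}\label{upper}

We next prove Amano's bound, which implies the upper bounds of Sun and Drucker.

\begin{theorem}\label{ubound}
For every sufficiently large $N$ there is a nonconstant minterm-cyclic function $f_N:\{0,1\}^N\to\{0,1\}$ with $bs(f_N)\le(12+o(1))N^{3/7}$.
\end{theorem}

For an even integer $m\ge4$, define a set of integers $U\subseteq[-m^4,m^4]$ by
\[
U=\{u:|u|\le3m^3\}\ \cup\ \{u:|u|\le m^4\text{ and $u$ is a multiple of $m-1$, $m$ or $m+1$}\}.
\]
Then
\[
|U|\le 6m^3+1+\frac{6m^4}{m-1}=(12+o(1))m^3 .
\]
This set will be the domain of our pattern. Small sets containing a translate of every $4$-set were already used by Sun, and are studied in general in~\cite{ABS}; obtaining one from congruences is a familiar device. The property we need is that the translate can be made to straddle the origin.

\begin{lemma}\label{six}
Let $a_1<\dots<a_6$ be integers with $a_6-a_1\le m^4$. There is an integer $c$ such that the differences $c-a_1,\dots,c-a_6$ include two negative elements of $U$ and two nonnegative elements of $U$.
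\end{lemma}

We first deduce the theorem, by Sun's argument~\cite{Sun} as presented in~\cite{Dru}.

\begin{proof}[Proof of Theorem~\ref{ubound}]
Let $m$ be the least even integer with $m^7\ge N$, so that $m=(1+o(1))N^{1/7}$. For large $N$ we have $m\ge4$ and $2m^4<N$, and so the elements of $U$ are distinct modulo $N$. For $u\in U$ set
\[
p_{u\bmod N}=\begin{cases}0&\text{if }u<0,\\ 1&\text{if }u\ge0,\end{cases}
\]
and put stars elsewhere. Let $f_N=f^{\mathcal T,p}$. This function accepts every input agreeing with $p$ and rejects the all-ones input, so it is nonconstant. Lemma~\ref{one} gives $bs_1(f_N)\le|U|$. We show that $bs_0(f_N)\le5m^3$.

Suppose that some $0$-input $x$ has more than $5m^3$ disjoint sensitive blocks. Each block contains a nonempty set $D(x,t_a(p))$ with $0\le a<N$. We thus have more than $5m^3$ distinct values of $a$ whose sets $D(x,t_a(p))$ are pairwise disjoint. Since $N\le m^3\cdot m^4$, six of these values lie among some $m^4$ consecutive integers.

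Apply Lemma~\ref{six} to these six, and let $i=c\bmod N$. As $t_a(p)_i=p_{(c-a)\bmod N}$, two of the six shifts have a $0$ at $i$ and two have a $1$. Whatever the value of $x_i$, two shifts disagree with $x$ at $i$. This contradicts disjointness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{six}]
If $a_5-a_2\le3m^3$, take $c=a_3$ and use $a_2,a_3,a_4,a_5$.

Otherwise $a_{j+1}-a_j>m^3$ for some $j\in\{2,3,4\}$. Because $m$ is even, the numbers $m-1,m,m+1$ are pairwise coprime. Their product is less than $m^3$, so the Chinese remainder theorem gives an integer $c\in[a_j,a_j+m^3)$ with
\[
c\equiv a_{j-1}\pmod{m-1},\qquad c\equiv a_{j+1}\pmod{m},\qquad c\equiv a_{j+2}\pmod{m+1}.
\]
Now $a_{j-1}<a_j\le c<a_{j+1}<a_{j+2}$. The four corresponding differences therefore have the required signs, and have absolute value at most $m^4$. We have $c-a_j\in U$ because $0\le c-a_j<m^3$, and the other three lie in $U$ by the congruences.
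\end{proof}

\section{Open Problems}

The least block sensitivity of a nonconstant minterm-transitive function lies between $0.47N^{3/7}$ and $(12+o(1))N^{3/7}$. We have not tried to optimize either constant, and we do not know whether its ratio to $N^{3/7}$ converges.

Drucker asked whether all nonconstant transitively invariant functions have sensitivity $N^{\Omega(1)}$. This now follows from Sun's lower bound together with Huang's theorem~\cite{Hua} that sensitivity and block sensitivity are polynomially related. As far as we know, however, the least block sensitivity in this larger class is still known only to lie between $\Omega(N^{1/3})$ and $O(N^{3/7})$. The proofs of Lemma~\ref{three} and of~\eqref{main} use only that $f$ is nonconstant and that every shift of $p$ forces $f=1$. So a transitively invariant function with $bs(f)=o(N^{3/7})$, if one exists, can have no certificate of size $O(N^{3/7})$ for either output value.

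\end{document}
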